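\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{}[theorem]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bs}{\beta_{\mathrm{sep}}}
\newcommand{\bi}{\beta_{\mathrm{irr}}}
\newcommand{\rk}{\mathsf r}
\newcommand{\bb}{\mathsf b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Separating Noether number over non-closed fields]{The separating Noether number of finite abelian groups over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

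\begin{abstract}
The separating Noether number of a finite abelian group $G$ is known over the complex numbers. We give a closed formula for it, for every $G$ and in every characteristic, over each field that contains the $p$-th roots of unity for the primes $p$ dividing $|G|$ (and the fourth roots of unity if $4$ divides $\exp(G)$). Over any cyclotomic field the formula is correct up to an additive error of $2r+2$, where $r$ is the rank of $G$, and this error can occur. Over an arbitrary field we determine the separating Noether number up to a factor depending only on the primes dividing $|G|$. Over the reals we obtain the exact value when all invariant factors of $G$ are even.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$ and a finite group $G$. A linear action of $G$ on a finite-dimensional $F$-vector space $V$ gives rise to the graded algebra $F[V]^G$ of invariant polynomials, and any two distinct orbits in $V$ are distinguished by an element of this algebra \cite[Theorem 3.12.1]{DK}. The least positive integer $d$ such that invariants of degree at most $d$ suffice for this, whatever $V$ is, is the \textbf{separating Noether number} $\bs^F(G)$ (see \cite{KK}). It is at most the Noether number, which for abelian $G$ and $F=\CC$ equals the Davenport constant $\mathsf D(G)$.

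From now on let
\[
G=C_{n_1}\oplus\ldots\oplus C_{n_r}\quad\text{with}\quad 1=n_0<n_1\mid\ldots\mid n_r=n .
\]
Domokos \cite{Do17} expressed $\bs^{\CC}(G)$ in terms of zero-sum sequences, and Schefler \cite{Sc1,Sc2} computed it for $r=2$ and for $C_n^r$. Put $s=\lfloor\frac{r+1}2\rfloor$. Assuming that $\mathsf D(n_sG)$ equals its standard lower bound, Schefler, Zhao and Zhong \cite{SZZ} found the value for odd $r$ and an upper bound for even $r$; they settled rank four in \cite{SZZ2}. Huang \cite{Hu} then proved, without any assumption, that
\begin{equation}\label{huang}
\bs^{\CC}(G)=\begin{cases}
n_s+n_{s+1}+\ldots+n_r,&\text{if $r$ is odd},\\
\frac{n_s}{p_1}+n_{s+1}+\ldots+n_r,&\text{if $r$ is even},
\end{cases}
\end{equation}
where $p_1$ is the least prime divisor of $n_1$.

Unlike the Noether number, $\bs^F(G)$ can drop on passing to a subfield. The rational case has been studied in the language of autocorrelations and decks. Gr\"unbaum and Moore \cite{GM} treated cyclic groups, Pebody \cite{Pe} evaluated the reconstruction number of multisets in all finite abelian groups, and Casper and Orozco \cite{CO} proved the sharp bound $\bs^{\Q}(G)\le 3r+3$. Domokos \cite{Do25} gave a sufficient condition for separation over a general non-modular field, and drew attention to the scarcity of exact values over $\R$.

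Our aim is a version of \eqref{huang} in which the field varies. Write $\rk_p$ for the $p$-rank. For a divisor $m$ of $n$ put $m_j=\gcd(m,n_j)$. For a prime $p\mid n$ put $\rho=\rk_p(G)+\rk_p(mG)$ and $s=r-\lfloor\rho/2\rfloor$, and define
\[
\bb_p(G,m)=\begin{cases}
m_s+m_{s+1}+\ldots+m_r,&\text{if $\rho$ is odd},\\
\frac{m_s}{\gcd(p,m_s)}+m_{s+1}+\ldots+m_r,&\text{if $\rho$ is even}.
\end{cases}
\]
Let $\bb(G,m)=\max_{p\mid n}\bb_p(G,m)$. Finally, let $n^*=\prod_{p\mid n}p^*$, where $p^*=4$ if $p=2$ and $4\mid n$, and $p^*=p$ otherwise.

\begin{theorem}\label{main}
Let $F$ be a field containing a primitive $n^*$-th root of unity, and let $m$ be the number of $n$-th roots of unity in $F$. Then
\[
\bs^F(G)=\bb(G,m).
\]
If $F$ has characteristic $q>0$ and $P$ is a finite abelian $q$-group, then $\bs^F(P\oplus G)=|P|\,\bb(G,m)$.
\end{theorem}

The case $m=n$ gives \eqref{huang}, which our proof does not use. For $m<n$ the decisive prime need not divide $n_1$. For instance, if $G=C_2\oplus C_{18}$ and $F$ is $\Q(\sqrt{-3})$ or $\mathbb F_7$, then $\bb_2(G,6)=7$ and $\bs^F(G)=\bb_3(G,6)=8$, whereas $\bs^{\CC}(G)=19$. For two families the formula is particularly simple.

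\begin{corollary}\label{co1}
Let $F$ and $m$ be as in Theorem \ref{main}. If $G$ is a $p$-group and exactly $t$ of the $n_j$ exceed $m$, then
\[
\bs^F(G)=tm+\bs^{\CC}(C_{n_1}\oplus\ldots\oplus C_{n_{r-t}}),
\]
where the last term is $1$ if $t=r$.
\end{corollary}

\begin{corollary}\label{co2}
Let $F$ and $m$ be as in Theorem \ref{main}. If $m<n$, then $\bs^F(C_n^r)=rm+1$.
\end{corollary}

Next we drop the hypothesis on $F$. By Lemma \ref{modular} below, nothing is lost by assuming that the characteristic does not divide $n$. Let $\mu_d$ be the group of $d$-th roots of unity and $\varphi$ Euler's function. Partition the prime divisors of $n$ into classes $\Pi$ according to the field $F(\mu_{p^*})$. Let $f_\Pi$ be the degree of this field over $F$, and let $d_\Pi$ be the largest divisor of an integer $d$ composed of primes in $\Pi$.

\begin{theorem}\label{all}
Let $F$ be any field whose characteristic does not divide $n$. Let $m$ and $\tilde m$ be the numbers of $n$-th roots of unity in $F$ and in $F(\mu_{n^*})$.
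\begin{enumerate}
\item[(a)] We have $\bb(G,m)\le\bs^F(G)\le\bb(G,\tilde m)$.
\item[(b)] If $[F(\mu_n):F]=\varphi(n)/\varphi(m)$, as holds for $\Q$ and for every cyclotomic field, then $\bs^F(G)\le\bb(G,m)+2r+2$.
\item[(c)] With implied constants depending only on $n^*$,
\[
\bs^F(G)\asymp\sum_\Pi\sum_{j=1}^r\gcd(\tilde m,n_j)_\Pi^{1/\varphi(f_\Pi)} .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{real}
We have
\[
\bs^{\R}(G)\le\max\Big\{n,\ \max_{0\le i<r}\frac{\gcd(2n_i,n_{i+1})+n_{i+1}+\ldots+n_r}{2}\Big\},
\]
with equality if $n_1$ is even.
\end{theorem}

We do not obtain an exact formula for all fields. Such a formula would have to account for sporadic arithmetic phenomena. In Example \ref{heegner} we give a family of groups, over the fields $\Q(\mu_p)$, for which the bound in Theorem \ref{all}.(b) is attained when $\Q(\sqrt{-p})$ has class number one, but is attained for only finitely many $p$.

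Several ideas come from the complex case. Reducing multiplicities modulo a middle invariant factor, and comparing a relation with its multiples and its negative, is the method of \cite{Sc2,SZZ}. The use of the diameter theorem of Klopsch and Lev \cite{KL} in place of the Davenport constant is due to Huang \cite{Hu}. Our lower bound extends the construction in \cite{Sc2}. The new point is that Galois conjugation allows one to compute modulo $m$, at the price of counting at most $\rk_p(mG)+1$ of the generators twice.

Section 2 reduces the problem to one about sequences in extensions of subgroups of $G$. Section 3 contains the proofs of Theorem \ref{main} and the corollaries, and Section 4 treats the remaining fields.

\section{Preliminaries}

We write $\N_0$ for the non-negative integers, $[a,b]$ for an interval of integers, and $\mathsf v_p$ for the $p$-adic valuation. An abelian group has \emph{type} $(a_1,\ldots,a_k)$ if it is isomorphic to $C_{a_1}\oplus\ldots\oplus C_{a_k}$ with $a_k\mid\ldots\mid a_1$. Note that the order is decreasing; entries equal to $1$ are allowed. Every subgroup and every quotient of such a group has a type $(a_1',\ldots,a_k')$ with $a_j'\mid a_j$ for all $j$.

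The first lemma is a classical inequality of Weyl, and part (c) of the second is the upper bound in \cite[Theorem 2.1]{KL}.

\begin{lemma}\label{weyl}
Let $d_1,\ldots,d_k,a_1,\ldots,a_k$ be positive reals such that, for each $u$, the product of any $u$ of the $d_j$ is at most $a_1\cdots a_u$. Then $\sum d_j\le\sum a_j$, with equality only if the $d_j$ are a permutation of the $a_j$.
\end{lemma}

\begin{proof}
Assume that $d_1\ge\ldots\ge d_k$ and put $d_{k+1}=0$. Then
\[
\sum_j(a_j-d_j)\ge\sum_jd_j\log\frac{a_j}{d_j}
=\sum_u(d_u-d_{u+1})\log\frac{a_1\cdots a_u}{d_1\cdots d_u}\ge0,
\]
and the first inequality is strict unless $a_j=d_j$ for all $j$.
\end{proof}

\begin{lemma}\label{chain}
Let $X=\langle x_1,\ldots,x_k\rangle$ have type $(a_1,\ldots,a_k)$, and let $d_j$ be the order of $x_j$ modulo $\langle x_1,\ldots,x_{j-1}\rangle$.
\begin{enumerate}
\item[(a)] Every element of $X$ can be written as $\sum y_jx_j$ with each $y_j$ in a prescribed complete residue system modulo $d_j$.
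\item[(b)] The product of any $u$ of the $d_j$ divides $a_1\cdots a_u$.
\item[(c)] Every element of $X$ can be written as $\sum y_jx_j$ with $y_j\in\N_0$ and $\sum y_j\le\sum(a_j-1)$.
\item[(d)] For each prime $p$, some $\rk_p(X)$ of the $x_j$ generate a subgroup containing the $p$-component of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $y_k,y_{k-1},\ldots,y_1$ in turn. For (b), let $J\subset[1,k]$ have $u$ elements. The order of $x_j$ modulo $\langle x_i\colon i\in J,\ i<j\rangle$ is a multiple of $d_j$. So $\prod_{j\in J}d_j$ divides the order of $\langle x_j\colon j\in J\rangle$, which divides $a_1\cdots a_u$. Part (c) follows from (a), (b) and Lemma \ref{weyl}. For (d), take generators that form a basis of $X/pX$. The subgroup they generate has index prime to $p$.
\end{proof}

In the next lemma the upper bound is the argument of \cite[Theorem B]{KK}. The lower bound is analogous to \cite[Theorem 4.1]{EK}, which concerns separation from zero.

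\begin{lemma}\label{modular}
If $F$ has characteristic $q>0$ and $P$ is a finite abelian $q$-group, then $\bs^F(P\oplus H)=|P|\,\bs^F(H)$ for every finite abelian group $H$.
\end{lemma}

\begin{proof}
Put $d=\bs^F(H)$. Let $V$ be a $(P\oplus H)$-module and let $f_1,\ldots,f_N$ span the $H$-invariants of degree at most $d$. The coefficients of $\prod_{g\in P}(T_0-\sum_iT_i\,g\cdot f_i)$, as a polynomial in $T_0,\ldots,T_N$, are $(P\oplus H)$-invariants of degree at most $|P|d$. If they agree at $v$ and $w$, unique factorization yields $g\in P$ with $f_i(gv)=f_i(w)$ for all $i$. Hence $w\in Hgv$.

Conversely, choose an $H$-module $U$ and points $u,u'$ in different orbits that are not separated in degree less than $d$. Let $V$ be the sum of $|P|$ copies of $U$, permuted regularly by $P$, and embed $U$ diagonally. The points $u,u'$ remain in different orbits. Any $f\in F[V]^{P\oplus H}$ is a linear combination of $P$-orbit sums of monomials. Such a sum vanishes on $U$ unless the monomial is fixed by $P$, and then it restricts to a $|P|$-th power. So $f|_U=h^{|P|}$ for a polynomial $h$ over the algebraic closure of $F$. By uniqueness of $|P|$-th roots, $h$ is $H$-invariant, and hence a linear combination of elements of $F[U]^H$ of degree at most $\deg(f)/|P|$. Thus $f(u)=f(u')$ if $\deg f<|P|d$.
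\end{proof}

For the rest of the paper the characteristic of $F$ does not divide $n$, and $m=|\mu_n\cap F|$. We identify $\mathrm{Gal}(F(\mu_n)/F)$ with a subgroup $\Gamma$ of $(\Z/n\Z)^\times$, and write $\sigma_\gamma$ for the automorphism raising $n$-th roots of unity to the power $\gamma$. For $d\mid n$ let
\[
\Gamma(d)=\{\gamma\in(\Z/n\Z)^\times\colon\gamma\equiv1\bmod d\}.
\]
Then $\Gamma\subset\Gamma(m)$, and the hypothesis of Theorem \ref{all}.(b) says that $\Gamma=\Gamma(m)$. Put $\lambda=1$ if $\mu_{n^*}\subset F$, and $\lambda=2$ otherwise.

\begin{lemma}\label{sums}
If $\lambda=1$, then $\Gamma=\Gamma(m)$. If $\Gamma=\Gamma(m)$ and $N\ge\lambda$, then every residue $y$ modulo $n$ with $y\equiv N\bmod m$ is a sum of $N$ elements of $\Gamma$.
\end{lemma}

\begin{proof}
The group $\Gamma(n^*)$ is cyclic of order $n/n^*$, so its subgroups are the $\Gamma(d)$ with $n^*\mid d\mid n$. Such a $\Gamma(d)$ fixes exactly $d$ elements of $\mu_n$. This proves the first assertion.

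For the second we may work modulo one maximal prime power $q^a$ dividing $n$ at a time. If $q\mid m$, use $y=1+\ldots+1+(y-N+1)$. If $q\nmid m$, then $q$ is odd and $N\ge2$. Use $y=1+\ldots+1+u+(y-N+2-u)$, with $u\in\{1,2\}$ chosen so that the last summand is a unit.
\end{proof}

A \textbf{configuration} $\mathcal C$ consists of a finite abelian group $E$, generators $g_1,\ldots,g_k$ of $E$, and a subgroup $C=\langle c\rangle$ of prime order $p$, such that
\begin{itemize}
\item $E/C$ is isomorphic to a subgroup of $G$, and
\item $C\cap\langle g_i\rangle=0$ for all $i$.
\end{itemize}
These conditions imply that $k\ge2$ and $nE=0$. Let $\ell(\mathcal C)$ be the least length of a sequence whose terms have the form $\gamma g_i$ with $\gamma\in\Gamma$ and whose sum lies in $C\setminus\{0\}$. We call $\mathcal C$ \emph{minimal} if $C\not\subset\langle g_j\colon j\ne i\rangle$ for every $i$. Let $\bi$ be the least $d$ such that invariants of degree at most $d$ separate the orbits in every irreducible $FG$-module.

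The following lemma rests on the description of invariants by Galois conjugate coordinates, as used in \cite{GM,CO,Do25}.

\begin{lemma}\label{reduction}
We have $\bs^F(G)=\max\{\bi,\max_{\mathcal C}\ell(\mathcal C)\}$, where $\mathcal C$ ranges over all configurations or, equivalently, over the minimal ones.
\end{lemma}

\begin{proof}
If $C\subset\langle g_j\colon j\ne i\rangle$, then deleting $g_i$ and passing to this subgroup does not decrease $\ell$. So minimal configurations suffice.

For $\chi\in\widehat G=\mathrm{Hom}(G,\mu_n)$, let $V_\chi$ be the field $F(\chi(G))$, with $g$ acting as multiplication by $\chi(g)$. These are the irreducible modules, so every module has the form $V=\bigoplus_iV_{\chi_i}$. The functions $x_{i,\gamma}(v)=\sigma_\gamma(v_i)$ span the linear forms on $V$ over $F(\mu_n)$, and $x_{i,\gamma}(gv)=\chi_i(g)^\gamma x_{i,\gamma}(v)$. Taking invariants commutes with field extension. Hence two points are separated in degree at most $d$ if and only if an invariant monomial in the $x_{i,\gamma}$ of degree at most $d$ separates them.

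Consider points $v,w$ with $v_i\ne0$ and $w_i=\zeta_iv_i$, where $\zeta_i\in\chi_i(G)$ for all $i$. Write $\widehat G\times\mu_n$ additively, let $E_0$ be its subgroup generated by the elements $h_i=(\chi_i,\zeta_i)$, and let $Z$ be the kernel of the projection $E_0\to\widehat G$. Then $Z$ is cyclic and meets each $\langle h_i\rangle$ trivially. Moreover,
\begin{equation}\label{mono}
\prod_\nu x_{i_\nu,\gamma_\nu}\text{ is invariant and separates $v,w$}
\iff\sum_\nu\gamma_\nu h_{i_\nu}\in Z\setminus\{0\}.
\end{equation}

Now let $v,w$ be any points in different orbits. If $v_i,w_i$ lie in different orbits for some $i$, then degree $\bi$ suffices. Otherwise, after discarding the summands with $v_i=w_i=0$, we are in the situation above, and $Z\ne0$ by \eqref{mono}. Factoring $E_0$ and $Z$ by a subgroup of prime index in $Z$ gives a configuration $\mathcal C$. By \eqref{mono}, degree $\ell(\mathcal C)$ suffices.

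Conversely, given $\mathcal C$, choose an embedding $E/C\to\widehat G$ and a character $E\to\mu_n$ that is nontrivial on $C$. Together they embed $E$ in $\widehat G\times\mu_n$. The image $(\chi_i,\zeta_i)$ of $g_i$ satisfies $\zeta_i\in\chi_i(G)$, because $\ord(g_i)=\ord(\chi_i)$, and $Z$ is the image of $C$. By \eqref{mono}, the least degree separating $(1,\ldots,1)$ from $(\zeta_1,\ldots,\zeta_k)$ is $\ell(\mathcal C)$.
\end{proof}

The next lemma refines the bound $r+1$ on the number of characters in \cite{Do17}.

\begin{lemma}\label{type}
In a minimal configuration, let $E$ have type $(e_1,\ldots,e_k)$. Then $p\mid e_k$, and $E/C$ has type $(e_1,\ldots,e_{k-1},e_k/p)$. In particular,
\[
k\le\rk_p(G)+1,\qquad e_j\mid n_{r+1-j}\ \text{ for }j<k,\qquad e_k\mid p\,n_{r+1-k}.
\]
\end{lemma}

\begin{proof}
Minimality and Lemma \ref{chain}.(d) give $\rk_p(E)=k$, so $p\mid e_k$. They also give $C\not\subset e_kE$, since $e_kE$ is generated by the $e_kg_i$ and has $p$-rank less than $k$. Thus $|e_k(E/C)|=|e_kE|=|E|/e_k^k$. The type of $E/C$ arises from that of $E$ by dividing one entry by $p$. If this were not the last entry, all entries would remain divisible by $e_k$. Then $|e_k(E/C)|=|E|/(pe_k^k)$, a contradiction.
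\end{proof}

For $d\mid n$ let $\delta(d)$ be the least $N\ge1$ such that every residue modulo $d$ is a sum of at most $N$ elements of $\Gamma$, the empty sum being allowed.

\begin{lemma}\label{irr}
We have $\bi\le3\delta(n)$. If $\Gamma=\Gamma(m)$, then $\bi\le m+4(\lambda-1)$.
\end{lemma}

\begin{proof}
Let $\chi$ have order $d$; we may assume $d>1$. The orbits in $V_\chi$ are $\{0\}$ and the cosets of $\mu_d$. Invariant monomials correspond to sequences over $\Gamma$ with sum zero modulo $d$, and a nonconstant monomial vanishes only at $0$. Each argument below supplies such a monomial within the degree bound, so only nonzero points $v,w$ need attention. Put $z=w/v$, and put $z^S=\prod_i\sigma_{\gamma_i}(z)$ for a sequence $S=(\gamma_i)$. Assuming that $z^S=1$ for all zero-sum sequences within the bound, we must show that $z^d=1$.

The first assertion is the usual triple correlation argument. For each residue $y$ choose a sequence $S_y$ of length at most $\delta(n)$ with sum $y$, taking $S_1=(1)$. Put $T(y)=z^{S_y}$. Then
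\[
T(y)T(y')T(-y-y')=1=T(y+y')T(-y-y').
\]
So $T$ is a character of $\Z/d\Z$, and $z^d=T(1)^d=1$.

Now let $\Gamma=\Gamma(m)$ and $e=\gcd(m,d)$. If $e=d$, the sequence of $d$ ones suffices. Otherwise let $N$ be the least multiple of $e$ with $N\ge2\lambda+1$; we show that degree $N$ suffices. If $\lambda=1$, then $e<d$ and $n^*\mid m$ force $e\ge3$, so $N=e\le m$. If $\lambda=2$, then $N\le m+4$.

By Lemma \ref{sums}, for $j\ge\lambda$ the sums of $j$ elements of $\Gamma$ are exactly the residues modulo $d$ that are congruent to $j$ modulo $e$. So two sequences of length $\lambda+1$ with the same sum can be completed to zero-sum sequences by the same $N-\lambda-1$ terms. Hence they have the same value $z^S$. Also, every sequence of length $\lambda+1$ has the same sum as one of that length beginning with $1$. By repeated replacement we can make all but the last $\lambda+1$ terms of any longer sequence equal to $1$, preserving its sum and its value. Shorter sequences can be padded with ones. Therefore $z^S$ depends only on the length and the sum of $S$.

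Finally, $d$ is a sum of multiples of $e$ lying in $[\lambda,N]$: use $e$ itself if $e\ge\lambda$, and use $2$ and $3$ otherwise. Concatenating zero-sum sequences of these lengths gives a zero-sum sequence of length $d$ and value $1$. Comparison with the sequence of $d$ ones gives $z^d=1$.
\end{proof}

\section{Proofs of the main theorem and the corollaries}

\begin{proposition}\label{lower}
For every field $F$ of characteristic not dividing $n$ and every prime $p\mid n$, we have $\bs^F(G)\ge\bb_p(G,m)$.
\end{proposition}

\begin{proof}
Let $\rho$ and $s$ be as in the definition of $\bb_p(G,m)$, let $u_s,\ldots,u_r$ be the summands in that definition, and put $t=\rk_p(mG)$. Then $r-\rk_p(G)\le s\le r-t$. For each $j\in[s,r]$ we define a group $E_j$, generators of it, and an element $c_j$ of order $p$.
\begin{itemize}
\item If $j>r-t$, or if $j=s$ and $\rho$ is even, let $E_j$ be cyclic of order $pu_j$ with the single generator $f_j$, and put $c_j=u_jf_j$.
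\item Otherwise let $E_j=\langle f_j\rangle\oplus\langle c_j\rangle\cong C_{m_j}\oplus C_p$, with the two generators $f_j$ and $f_j+c_j$. Here $r-\rk_p(G)<j\le r-t$, so $p\mid m_j$.
\end{itemize}
Put $E=\bigoplus E_j$, $c=\sum c_j$ and $C=\langle c\rangle$. The number of blocks of the second kind is $z=\rk_p(G)-\lfloor\rho/2\rfloor$.

If $z\ge1$, then $p\mid m_s$, and one of the groups $\langle c_j\rangle$ is a direct summand of $E$. Factoring by $C$ removes this summand, so
\[
E/C\cong C_p^{z-1}\oplus\bigoplus_{j=s}^{r-t}C_{m_j}\oplus\bigoplus_{j>r-t}C_{pm_j}.
\]
This embeds in $G$, since $pm_j\mid n_j$ for $j>r-t$ and exactly $z-1$ indices $j<s$ satisfy $p\mid n_j$. If $z=0$, then $t=\rk_p(G)$, $s=r-t$ and $p\nmid m_s$. Now $\langle c_s\rangle$ is a direct summand, and the same formula holds without the first factor.

No generator has $c$ as a multiple. This is clear if there are at least two blocks. If there is only one, it is of the second kind, and the assertion follows from $p\mid m_r$. So we have a configuration.

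There is a homomorphism $E_j\to\Z/u_j\Z$ that kills $c_j$ and sends each generator $g$ of $E_j$ to $1$. Since $u_j\mid m$ and $\Gamma\subset\Gamma(m)$, it sends each $\gamma g$ to $1$ as well. So in a sequence with sum in $C\setminus\{0\}$, the number of terms from $E_j$ is a positive multiple of $u_j$. Lemma \ref{reduction} completes the proof.
\end{proof}

\begin{proposition}\label{upper}
Suppose that $\Gamma=\Gamma(m)$. Every minimal configuration $\mathcal C$ with $k$ generators and $|C|=p$ satisfies
\[
\ell(\mathcal C)\le\bb_p(G,m)+2(\lambda-1)k.
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=(\lambda-1)k$. Theorem \ref{main} needs only the case $\varepsilon=0$. Let $E$ have type $(e_1,\ldots,e_k)$. Then $\overline E=E/mE$ has type $(a_1,\ldots,a_k)$ with $a_j=\gcd(m,e_j)$. Put
\[
\tau=\rk_p(mE)=|\{j\colon\mathsf v_p(e_j)>\mathsf v_p(m)\}|.
\]
By Lemma \ref{chain}.(d), there is a set $I\subset[1,k]$ of size $\tau$ such that $\langle g_i\colon i\in I\rangle$ contains the $p$-component of $mE$. Call $(N_1,\ldots,N_k)\in\N_0^k$ \emph{admissible} if $\sum N_ig_i\in c'+mE$ for some $c'\in C\setminus\{0\}$.

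\begin{claim}\label{cl1}
An admissible tuple has $N_i\ge1$ for all $i\notin I$. If it has $N_i\ge\lambda$ for all $i$, then $\ell(\mathcal C)\le\sum N_i$.
\end{claim}

\begin{proof}[Proof of \ref{cl1}]
Suppose that $N_i=0$ for some $i\notin I$. Then $c'\in\langle g_j\colon j\ne i\rangle+mE$. Taking $p$-components gives $c'\in\langle g_j\colon j\ne i\rangle$, contrary to minimality. For the second assertion, write $c'=\sum(N_i+mz_i)g_i$ with $z_i\in\Z$. By Lemma \ref{sums}, $N_i+mz_i$ is a sum of $N_i$ elements of $\Gamma$ modulo $n$.
\end{proof}

Put $\kappa=k+\tau$ and $h=\lfloor\kappa/2\rfloor$, and let
\[
A=\begin{cases}
a_1+\ldots+a_h,&\text{if $\kappa$ is even},\\
a_1+\ldots+a_h+a_{h+1}/p,&\text{if $\kappa$ is odd}.
\end{cases}
\]

\begin{claim}\label{cl2}
We have $\ell(\mathcal C)\le A+2\varepsilon$.
\end{claim}

\begin{proof}[Proof of \ref{cl2}]
If $\tau=k$, apply Lemma \ref{chain}.(c) to the image of $c-\lambda\sum g_i$ in $\overline E$. This gives an admissible tuple with all $N_i\ge\lambda$ and $\sum N_i\le A+\varepsilon$, so \ref{cl1} applies.

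Let $\tau<k$. Then $h<k$ and $1\le\mathsf v_p(e_k)\le\mathsf v_p(m)$, so $p$ divides $M=a_{h+1}$. Write $c=\sum x_ig_i$ and put $x=\sum x_i$. Let $U$ be the set of residues modulo $M$ that are not divisible by $p$. For $l\in U$ choose $y_i\equiv lx_i\bmod M$, with $y_i\in[1,M]$ for $i\in I$ and $y_i\in[0,M-1]$ for $i\notin I$. The sums $f(l)=\sum y_i$ satisfy
\begin{equation}\label{pair}
f(l)\equiv lx\bmod M,\qquad f(l)+f(-l)\le\kappa M,
\end{equation}
because an index contributes at most $2M$ to $f(l)+f(-l)$ if it lies in $I$, and at most $M$ otherwise.

If $\lambda=2$, replace each $y_i$ equal to $1$ by $M+1$. Let $\nu(l)$ be the number of replacements, which is $0$ if $\lambda=1$. A congruence $lx_i\equiv1\bmod M$ has at most one solution, so $\sum_{l\in U}\nu(l)\le\varepsilon$.

The image of $lc-\sum y_ig_i$ lies in $M\overline E$, which has type
\[
(a_1/M,\ldots,a_h/M,1,\ldots,1).
\]
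By Lemma \ref{chain}.(c) there is an admissible tuple $N_i=y_i+Mz_i$ with $z_i\in\N_0$ and $M\sum z_i\le\sum_{j\le h}(a_j-M)$. If $y_i\ne0$, then $N_i\ge y_i\ge\lambda$. If $y_i=0$, then $i\notin I$, so $N_i$ is a positive multiple of $M\ge2$ by \ref{cl1}. Hence \ref{cl1} gives
\begin{equation}\label{key}
\ell(\mathcal C)\le a_1+\ldots+a_h-hM+f(l)+M\nu(l)\qquad\text{for all }l\in U.
\end{equation}
Averaging over $U$ and using \eqref{pair}, we obtain
\[
\ell(\mathcal C)\le a_1+\ldots+a_h+\Big(\frac\kappa2-h\Big)M+\frac{p\varepsilon}{p-1}.
\]
This proves the claim if $\kappa$ is even. It also does so if $\kappa$ is odd and $M-M/p\le2\varepsilon$, for then $\frac M2-\frac Mp\le\frac{(p-2)\varepsilon}{p-1}$.

It remains to treat odd $\kappa$ with $D=M/p+2\varepsilon<M$. The map $l\mapsto lx$ on $\Z/M\Z$ takes each multiple of $d=\gcd(x,M)$ exactly $d$ times. So there are $d(\lfloor D/d\rfloor+1)>D$ residues $l$ for which $lx$ has a representative $\xi\in[0,D]$. At most $M/p$ of them lie outside $U$, and at most $2\varepsilon$ of the others have $\nu(l)+\nu(-l)>0$. Choose one of the remaining residues. If $f(l)>hM+\xi$, then \eqref{pair} gives $f(l)\ge(h+1)M+\xi$ and hence $f(-l)\le hM$. Thus $\min\{f(l),f(-l)\}\le hM+D$, and \eqref{key} yields the claim.
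\end{proof}

\begin{claim}\label{cl3}
We have $A\le\bb_p(G,m)$.
\end{claim}

\begin{proof}[Proof of \ref{cl3}]
Put $t=\rk_p(mG)$, so that $\rho=\rk_p(G)+t$. By definition, $\bb_p(G,m)$ is the sum of the first $\lfloor(\rho+1)/2\rfloor$ of the numbers $m_r,m_{r-1},\ldots,m_0$, plus $m_s/\gcd(p,m_s)$ if $\rho$ is even. Lemma \ref{type} gives
\begin{gather*}
k\le\rk_p(G)+1,\qquad\min\{\tau,k-1\}\le t,\\
a_j\mid m_{r+1-j}\ \text{ for }j<k,\qquad a_k\mid p\,m_{r+1-k}.
\end{gather*}

Suppose that $\tau=k$. Then $a_k=\gcd(m,e_k/p)$ divides $m_{r+1-k}$, so $A\le m_{r+1-k}+\ldots+m_r$. If $\rk_p(G)\ge k$, then $\rho+1\ge2k$ and we are done. Otherwise $\rk_p(G)=t=k-1$. Then $s=r+1-k$ and $p\nmid m_s$, so the last sum equals $\bb_p(G,m)$.

Suppose that $\tau<k$. Then $\kappa\le\rho+1$, and $A$ is at most the sum of the first $\lceil\kappa/2\rceil$ of the numbers $m_r,m_{r-1},\ldots,m_0$. This suffices unless $\kappa$ is odd and equals $\rho+1$. In that case $k=\rk_p(G)+1$ and $s=r-h$. If $h+1<k$, then $a_{h+1}\mid m_s$. If $h+1=k$, then $a_{h+1}\mid pm_s$ and $p\nmid m_s$. Either way, $a_{h+1}/p\le m_s/\gcd(p,m_s)$.
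\end{proof}

The proposition follows from \ref{cl2} and \ref{cl3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here the characteristic does not divide $n$ and $\lambda=1$, so $\Gamma=\Gamma(m)$ by Lemma \ref{sums}. Lemma \ref{irr} gives $\bi\le m=m_r\le\bb(G,m)$. The first assertion now follows from Lemma \ref{reduction} and Propositions \ref{lower} and \ref{upper}. The second follows from Lemma \ref{modular}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
We have $\rho=r+t$ and $s=\lfloor(r-t+1)/2\rfloor$. The last $t$ summands of $\bb_p(G,m)$ equal $m$. The others add up to $m_0=1$ if $t=r$. If $t<r$, they add up to the value \eqref{huang} for $C_{n_1}\oplus\ldots\oplus C_{n_{r-t}}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co2}]
If $p\mid n/m$, then $\rho=2r$ and $\bb_p(G,m)=rm+1$. For the other primes $\rho=r$, and $\bb_p(G,m)\le(\lfloor r/2\rfloor+1)m\le rm$.
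\end{proof}

\section{Proofs for the remaining fields}

\begin{proof}[Proof of Theorem \ref{all}]
The lower bound in (a) is Proposition \ref{lower}. Extension of scalars keeps distinct orbits distinct and commutes with taking invariants, so it cannot decrease the separating Noether number. The upper bound in (a) therefore follows from Theorem \ref{main} for $F(\mu_{n^*})$. Part (b) follows from Lemmas \ref{reduction} and \ref{irr} and Proposition \ref{upper}, since $k\le r+1$.

We turn to (c), and put $\theta_\Pi=1/\varphi(f_\Pi)$. By Lemma \ref{sums} for $F(\mu_{n^*})$, we have $\Gamma(\tilde m)\subset\Gamma$, and
\[
\Delta=\Gamma/\Gamma(\tilde m)\subset(\Z/\tilde m\Z)^\times
\]
is the Galois group of $F(\mu_{n^*})/F$. Its order $D$ is at most $n^*$.

For $\gamma\in\Delta$ let $\omega_p(\gamma)$ be the root of unity in $\Z_p$ congruent to $\gamma$ modulo $p^*$, taken to be $1$ if $p^*=2$. If $p^*>2$ and $u\equiv1\bmod p^*$, then $\mathsf v_p(u^D-1)=\mathsf v_p(D(u-1))$. Applying this to $u=\gamma/\omega_p(\gamma)$, we see that $\gamma\equiv\omega_p(\gamma)$ modulo the $p$-part of
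\[
m'=\lcm\big(n^*,\ \tilde m/\gcd(\tilde m,D)\big).
\]
For $p^*=2$ this congruence is trivial. Note that $m'\mid\tilde m\mid Dm'$.

Two primes lie in the same class exactly when their characters $\omega_p$ have the same kernel. For each class choose a complex character $\psi_\Pi$ of $\Delta$ with that kernel, and put $O_\Pi=\Z[\psi_\Pi(\Delta)]=\Z[\mu_{f_\Pi}]$. For $p\in\Pi$ there is an embedding $O_\Pi\to\Z_p$ carrying $\psi_\Pi$ to $\omega_p$. So for $d\mid m'$ there is a surjective ring homomorphism $O_\Pi\to\Z/d_\Pi\Z$ with $\psi_\Pi(\gamma)\mapsto\gamma$. Its kernel $\mathfrak a_\Pi(d)$ has norm $d_\Pi$.

For the lower bound, fix $\Pi$ and choose $p\in\Pi$ with $\rk_p(G)$ maximal. For $j>r-\rk_p(G)$ put $d_j=\gcd(m',n_j)_\Pi$, a multiple of $p$. Take $E=C_p\oplus\bigoplus_jC_{d_j}$, with its standard generators $g_0$ and $g_j$, and $c=g_0+\sum(d_j/p)g_j$. This is a configuration. Suppose that a sequence with sum in $C\setminus\{0\}$ has $N_j$ terms of the form $\gamma g_j$. The sum of the corresponding $\psi_\Pi(\gamma)$ is a nonzero element of $\mathfrak a_\Pi(d_j/p)$. Taking norms gives $N_j^{\varphi(f_\Pi)}\ge d_j/p$. Hence
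\[
\bs^F(G)\gg\sum_{j>r-\rk_p(G)}\gcd(\tilde m,n_j)_\Pi^{\theta_\Pi}.
\]
Each omitted summand equals $1$, and the same construction for a prime dividing $n_1$ shows that $\bs^F(G)\ge r$. The number of classes is bounded in terms of $n^*$, so the lower bound in (c) follows.

For the upper bound we first show that
\begin{equation}\label{waring}
\delta(d)\ll\sum_\Pi d_\Pi^{\theta_\Pi}\qquad\text{for all }d\mid\tilde m.
\end{equation}
Put $d'=\gcd(d,m')$, so that $d\mid Dd'$, and let $y\in\Z$. By the pigeonhole principle, $\mathfrak a_\Pi(d')$ contains some $\alpha\ne0$ whose coefficients in the power basis have absolute value at most $d_\Pi^{\theta_\Pi}$. Reduce $y$ modulo the lattice $\alpha O_\Pi$ and lift the result to the group ring. This gives $\eta_\Pi\in\Z[\Delta]$ with coefficients $O(d_\Pi^{\theta_\Pi})$ and $\psi_\Pi(\eta_\Pi)\equiv y\bmod\mathfrak a_\Pi(d')$.

The characters $\psi_\Pi$ are pairwise non-conjugate. So the element
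\[
\epsilon_\Pi=\sum_{\gamma\in\Delta}\mathrm{Tr}_{\Q(\mu_{f_\Pi})/\Q}\big(\psi_\Pi(\gamma)^{-1}\big)\gamma\in\Z[\Delta]
\]
is sent to $D$ by $\psi_\Pi$ and to $0$ by the others. Therefore $\sum\epsilon_\Pi\eta_\Pi$ represents $Dy$ modulo $d'$, and $\eta=D\sum\epsilon_\Pi\eta_\Pi$ represents $D^2y$ modulo $d$.

Let $d_0=d_\Pi$ for the class with $f_\Pi=1$, and $d_0=1$ if there is no such class. Then $Dd_0\sum_{\gamma\in\Delta}\gamma$ represents $0$ modulo $d$. Adding a suitable multiple of it makes the coefficients of $\eta$ non-negative, and they remain $O(\sum d_\Pi^{\theta_\Pi})$. Adding fewer than $D^2$ ones then reaches every residue. This proves \eqref{waring}.

Now take a minimal configuration, with $E$ of type $(e_1,\ldots,e_k)$, and let $d_1,\ldots,d_k$ be the numbers of Lemma \ref{chain} for $E/\tilde mE$. Part (a) of that lemma, applied to $c-\sum g_j$, gives $c=\sum(y_j+1+\tilde mz_j)g_j$. Here $y_j$ is a sum of at most $\delta(d_j)$ elements of $\Gamma$, and $1+\tilde mz_j\in\Gamma$. By \eqref{waring} and Lemmas \ref{weyl}, \ref{chain}.(b) and \ref{type},
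\begin{align*}
\ell(\mathcal C)\ll\sum_\Pi\sum_{j=1}^k(d_j)_\Pi^{\theta_\Pi}
&\le\sum_\Pi\sum_{j=1}^k\gcd(\tilde m,e_j)_\Pi^{\theta_\Pi}\\
&\le2\sum_\Pi\sum_{j=1}^r\gcd(\tilde m,n_j)_\Pi^{\theta_\Pi}.
\end{align*}
In the same way $\delta(n)\le\delta(\tilde m)+1$, so Lemma \ref{irr} and \eqref{waring} give the required bound for $\bi$. Lemma \ref{reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Here $\Gamma=\{\pm1\}$. The invariant $z^{\ord(\chi)}$ separates the orbits in $V_\chi$. If $\chi$ has order $n$, the invariant monomials of degree less than $n$ are powers of $z\bar z$ (only the constant one if $n=2$), and these do not separate the orbits. Thus $\bi=n$.

Take a minimal configuration, with $E$ of type $(e_1,\ldots,e_k)$, and put $u=e_k/p$. Let $\Lambda\subset L$ be the kernels of the maps from $\Z^k$ onto $E$ and $E/C$ defined by the generators. Since $|E/e_kE|=e_k^k$, we have $pL\subset\Lambda\subset pu\Z^k$. So $L=uL'$ with $L'\subset\Z^k$. By Lemma \ref{type}, $X=\Z^k/L'$ has type $(a_1,\ldots,a_{k-1},1)$, where each $a_j=e_j/u$ is divisible by $p$.

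In particular $L'\not\subset p\Z^k$. Renumber the generators so that some vector of $L'$ has last coordinate prime to $p$. Let $d_1,\ldots,d_k$ be the numbers of Lemma \ref{chain} for the standard generators of $X$. Then $p\nmid d_k$. By Lemma \ref{chain}.(a) there is $y\in L'$ with $y_k=d_k$ and $|y_j|\le\lfloor d_j/2\rfloor$ for $j<k$. As $uy\in L\setminus\Lambda$, we get
\[
\ell(\mathcal C)\le uY,\qquad\text{where }Y=d_k+\sum_{j<k}\lfloor d_j/2\rfloor.
\]

A product of $w<k$ of the $d_j$ that includes $d_k$ divides $a_1\cdots a_w$, and its $p$-part divides $a_1\cdots a_{w-1}$. So it is at most $\frac12a_1\cdots a_w$. Hence Lemma \ref{weyl} applies to $(d_1,\ldots,d_{k-1},2d_k)$ and $(a_1,\ldots,a_{k-1},2)$, and gives $2Y\le2+\sum_{j<k}a_j$. Equality requires $d_1,\ldots,d_{k-1}$ to be even and the two lists to agree up to order, so it forces $a_{k-1}$ to be even. Therefore
\[
2\ell(\mathcal C)\le u\gcd(2,a_{k-1})+\sum_{j<k}e_j=\gcd(2u,e_{k-1})+\sum_{j<k}e_j.
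\]
By Lemma \ref{type}, this is at most $\gcd(2n_i,n_{i+1})+n_{i+1}+\ldots+n_r$ for $i=r+1-k$. The upper bound follows from Lemma \ref{reduction}.

Now let $n_1$ be even and $i\in[0,r-1]$, and put $e=\gcd(2n_i,n_{i+1})$, which is even. Take $E=C_e\oplus C_{n_{i+1}}\oplus\ldots\oplus C_{n_r}$ with its standard generators $g_i,\ldots,g_r$, and let
\[
c=\frac e2\Big(g_i+\sum_{j>i}\frac{n_j}{e}g_j\Big).
\]
The element in parentheses can replace $g_i$ in the basis. So $E/C\cong C_{e/2}\oplus C_{n_{i+1}}\oplus\ldots\oplus C_{n_r}$, which embeds in $G$. This configuration has $\ell(\mathcal C)=\frac12(e+n_{i+1}+\ldots+n_r)$.
\end{proof}

We close with two examples concerning Theorem \ref{all}.(b). The first shows that the term $2r+2$ is best possible for every $r\ge3$. That the value $3r+3$ occurs over $\Q$ is known \cite{CO}.

\begin{example}
Let $r\ge3$, let $q_0,\ldots,q_r$ be distinct odd primes, and let $G=C_2^{r-1}\oplus C_{2q_0\cdots q_r}$. Over $\Q$ we have $m=2$ and $\bb(G,2)=r+1$. Take $E=\bigoplus C_{2q_i}$ with its standard generators and $c=\sum q_ig_i$. Modulo $2q_i$, the residue $q_i$ is not a sum of fewer than three units. Hence $\bs^{\Q}(G)=3r+3=\bb(G,2)+2r+2$.
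\end{example}

\begin{example}\label{heegner}
Let $p\ge11$ be a prime with $p\equiv3\bmod4$, and put $k=(p-1)/2$. Let $q_1,\ldots,q_k$ be distinct odd primes other than $p$, and take
\[
F=\Q(\mu_p),\qquad G=C_p^{k-2}\oplus C_{pq_1\cdots q_k}.
\]
Then $m=p$ and $\bb(G,p)=1+p(p-3)/4$, so Theorem \ref{all}.(b) reads
\[
\bs^F(G)\le p(p+1)/4.
\]
\emph{Equality holds for $p\in\{11,19,43,67,163\}$, and it holds for only finitely many $p$.}

To see this, note that irreducible modules and minimal configurations with $|C|=q_i$ contribute at most $2p+4<p(p+1)/4$, by Lemma \ref{irr} and Proposition \ref{upper}. A minimal configuration with $|C|=p$ has $k'\le k$ generators. By \ref{cl1}, we have $c=\sum x_ig_i$ with all $x_i$ prime to $p$, and
\[
\ell(\mathcal C)\le\min_{l\in\mathbb F_p^\times}W(l),\qquad W(l)=\sum_{i=1}^{k'}w(lx_i),
\]
where $w(y)$ is the representative of $y$ modulo $p$ in $[2,p+1]$. For $k'=k$, every choice of nonzero residues $x_i$ is realized with equality. Indeed, take $E=\bigoplus C_{pq_i}$ with its standard generators and choose $x_i\equiv0\bmod q_i$, so that $lx_ig_i$ is never a single term $\gamma g_i$. The mean of $W$ is $\frac{k'}k\cdot\frac{p(p+1)}4$. So $\bs^F(G)=p(p+1)/4$ if and only if $W$ is constant for some $x_1,\ldots,x_k\in\mathbb F_p^\times$.

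Let the $x_i$ be the quadratic residues. Then $W$ takes the values $R+p$ and $N$, where $R$ and $N$ are the sums of the residues and of the non-residues in $[1,p-1]$. By Dirichlet's formula, $(N-R)/p$ is the class number of $\Q(\sqrt{-p})$. This is $1$ for the five primes listed, so for them $W$ is constant.

Conversely, suppose that $W$ is constant. Since $k<p-1$, there is a nontrivial character $\chi$ modulo $p$ with $\sum_i\overline\chi(x_i)\ne0$. From $\sum_lW(l)\chi(l)=0$ we get $\sum_yw(y)\chi(y)=0$, that is, $\sum_{y=1}^{p-1}y\chi(y)=-p$. The left side vanishes for even $\chi$, and has absolute value $p^{3/2}|L(1,\chi)|/\pi$ for odd $\chi$. Hence $|L(1,\chi)|=\pi/\sqrt p$. For large $p$ this contradicts the bound $|L(1,\chi)|\gg p^{-1/4}$, which holds for all nontrivial $\chi$ and is due to Siegel in the real case (see \cite[Chapters 9 and 11]{MV}).
\end{example}

\end{document}
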